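\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\title{A Short Proof of Superlogarithmic-Rank Rigidity for the\\ Walsh--Hadamard Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman proved that a matrix over $\F_3$ which agrees with the $N\times N$
Walsh--Hadamard Transform on 99 percent of its entries must have rank greater
than $\log^2N/80$, once $N$ is large.  We give a short, self-contained proof.
It follows one number, the bias of the matrix's bilinear form on two random
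sparse vectors, and uses only Jensen's inequality, the nonnegativity of even
powers, and a count of binary matrices by rank.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The rigidity $R_A^F(r)$ of a matrix $A\in F^{N\times N}$ is its Hamming
distance from the set of matrices of rank at most $r$ over the field $F$.
Valiant~\cite{Valiant1977} defined it in order to study linear circuits.
Razborov~\cite{Razborov1989,Wunderlich2012} later showed that rigidity
$\Omega(N^2)$ at rank $2^{(\log\log N)^{\omega(1)}}$ over a fixed finite field
gives a lower bound against the communication class $\mathrm{PH}^{cc}$.  For
decades, explicit matrices were known to have rigidity $\Omega(N^2)$ only up to
rank $O(\log N)$; see~\cite{Friedman1993,AlmanLiang2025}.

Alman~\cite{Alman2026} passed this threshold using the Walsh--Hadamard
Transform.  With $G=\F_2^n$ and $N=2^n$, this is the matrix
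$H_n\in\F_3^{G\times G}$ given by
$$
 H_n[x,y]=(-1)^{x\cdot y},
$$
where $x\cdot y$ is the inner product modulo $2$.  He proved the following
statement for $n\ge2000$.

\begin{theorem}\label{thm:main}
If $n\ge19$ and $N=2^n$, then
$$
 R_{H_n}^{\F_3}\!\left(\left\lfloor\frac{\log^2N}{80}\right\rfloor\right)
 >\frac{N^2}{100}.
$$
\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:main}.  The argument keeps
Alman's random signed sums of columns, and takes such sums of the rows as well.
The resulting symmetry makes his correlation inequality and his analysis of
pairwise overlaps unnecessary.  It also happens to raise the rank bound to
about $\log^2N/40$.

Stronger bounds have appeared since Alman's paper.  Cao, Qi and
Wang~\cite{CaoQiWang2026} showed that the rank needed over $\F_3$ is
$2^{\Theta(\sqrt n)}$ for every fixed error fraction in $(0,1/2)$, which
completes Razborov's program.  Their lower bound takes as input theorems of
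OpenAI on Euclidean geometry in the asymptotic spectrum of tensors.  They also
report that a preprint of Maksov raises the error fraction in Alman's theorem
to $13/100$~\cite[Section~1.2]{CaoQiWang2026}.  Zhou and Li~\cite{ZhouLi2026}
reach rank $\Omega(\log^2N)$ for other explicit matrices over every fixed
finite field, by combining a weighted form of Alman's correlation inequality
with Weil bounds.  Our contribution is the simplicity of the proof, which uses
none of these results.

\paragraph*{Notation}
Logarithms have base two.  For a vector or matrix $v$ over $\F_3$, let
$\wt(v)\in[0,1]$ be the fraction of its entries that are nonzero.  Let
$\omega=(-1+\sqrt{-3})/2\in\mathbb C$.  Since $\omega^3=1$, the power
$\omega^t$ is well defined for $t\in\F_3$.

\section{The organizing bias inequality}\label{sec:bias}

Fix a positive \emph{even} integer $k$.  Choose indices
$x_1,\ldots,x_k,y_1,\ldots,y_k\in G$ and signs
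$\sigma_1,\ldots,\sigma_k,\tau_1,\ldots,\tau_k\in\{1,-1\}$, all uniformly and
independently.  Writing $\mathbf e_x$ for the standard basis vectors of
$\F_3^G$, form the two \emph{probes}
$$
 a:=\sum_{i=1}^k\sigma_i\mathbf e_{x_i},
 \qquad
 b:=\sum_{j=1}^k\tau_j\mathbf e_{y_j}.
$$
For a uniform sign $\sigma$, the mean of $\omega^{\sigma t}$ is $1$ if $t=0$
and $-1/2$ if $t=\pm1$.  The $k$ summands of $a$ are independent, so every
$v\in\F_3^G$ satisfies
\begin{equation}\label{eq:probe}
 \E_a\,\omega^{a^\T v}
 =\bigl(\E_{x,\sigma}\,\omega^{\sigma v_x}\bigr)^k
 =\left(1-\tfrac32\wt(v)\right)^k\ge0,
\end{equation}
where $x$ is uniform in $G$.  The same holds with $b$ in place of $a$.  Define
the \emph{bias} of a matrix $A\in\F_3^{G\times G}$ by
$$
 \Phi(A):=\E_{a,b}\,\omega^{a^\T Ab}.
$$
By~\eqref{eq:probe}, this is a nonnegative real number.

\begin{lemma}[Bias under a low-rank change]\label{lem:rank}
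If $A,L\in\F_3^{G\times G}$ and $L$ has rank $r$, then
$$
 \Phi(A-L)\le3^r\,\Phi(A).
$$
\end{lemma}

We will see that a sparse matrix has large bias
(Subsection~\ref{subsec:sparse}), and that for $k$ near $n/2$ the bias of $H_n$
is smaller by a factor $2^{\Omega(n^2)}$ (Subsection~\ref{subsec:walsh}).  By
Lemma~\ref{lem:rank}, the difference of the two matrices must then have rank
$\Omega(n^2)$ (Subsection~\ref{subsec:combine}).

If $a$ and $b$ were uniform in $\F_3^G$, then $-\log_3\Phi(A)$ would be the
analytic rank of Gowers and Wolf~\cite{GowersWolf2011}.  The proof of
Lemma~\ref{lem:rank}, given in Section~\ref{sec:rank-proof}, is a positivity
argument of the kind Lovett~\cite{Lovett2019} used to show that analytic rank
is subadditive.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\subsection{Sparse matrices have large bias}\label{subsec:sparse}

\begin{lemma}[Bias lower bound]\label{lem:sparse}
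Every $\Delta\in\F_3^{G\times G}$ satisfies
$$
 \Phi(\Delta)\ge\left(1-\tfrac32\wt(\Delta)\right)^{k^2}.
$$
\end{lemma}

\begin{proof}
Let $\Delta_x$ be row $x$ of $\Delta$.  Then
\begin{align*}
 \Phi(\Delta)
 &=\E_b\Bigl[\bigl(\E_{x,\sigma}\,\omega^{\sigma\Delta_xb}\bigr)^k\Bigr]
 \ge\bigl(\E_{x,\sigma}\E_b\,\omega^{\sigma\Delta_xb}\bigr)^k\\
 &=\Bigl(\E_x\Bigl[\left(1-\tfrac32\wt(\Delta_x)\right)^k\Bigr]\Bigr)^k
 \ge\left(1-\tfrac32\wt(\Delta)\right)^{k^2}.
\end{align*}
The two equalities are~\eqref{eq:probe}, first for $a$ and then for $b$.  The
two inequalities are Jensen's: every quantity raised to the power $k$ is real,
and $t\mapsto t^k$ is convex and nonnegative on $\mathbb R$.
\end{proof}

\subsection{The Walsh--Hadamard Transform has small bias}\label{subsec:walsh}

\begin{lemma}[Bias upper bound]\label{lem:walsh}
If $2k<n$, then
$$
 \Phi(H_n)\le2\left(\frac{\sqrt3}{2}\right)^{k^2}.
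$$
\end{lemma}

\begin{proof}
It suffices to bound the absolute value of the expectation for each fixed
choice of the signs $\sigma_i,\tau_j$.  Since $\omega^s=(-1+s\sqrt{-3})/2$ for
$s=\pm1$, multiplying out gives
$$
 \omega^{a^\T H_nb}
 =\prod_{i,j=1}^k
 \left(-\frac12+\frac{\sqrt{-3}}2\,\sigma_i\tau_j(-1)^{x_i\cdot y_j}\right)
 =\sum_{U\in\F_2^{k\times k}}c_U\,(-1)^{\sum_{i,j}U_{ij}\,x_i\cdot y_j}.
$$
Here $U$ records the factors from which the second term was taken.  The
coefficient $c_U$ does not depend on the $x_i$ or $y_j$, and
$|c_U|\le(\sqrt3/2)^{k^2}$.

Let $Y\in\F_2^{k\times n}$ have rows $y_1,\ldots,y_k$.  Averaging
$(-1)^{\sum_{i,j}U_{ij}\,x_i\cdot y_j}$ over $x_1,\ldots,x_k$ gives $1$ if
$UY=0$, and $0$ otherwise.  The $n$ columns of $Y$ are independent and uniform,
so $\Pr(UY=0)=2^{-nt}$, where $t=\rank_{\F_2}U$.  At most $2^{2kt}$ matrices
$U$ have rank $t$, because each is the product of a $k\times t$ matrix and a
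$t\times k$ matrix.  Hence
$$
 \Phi(H_n)
 \le\left(\frac{\sqrt3}{2}\right)^{k^2}\sum_{t=0}^k2^{(2k-n)t}
 \le2\left(\frac{\sqrt3}{2}\right)^{k^2},
$$
where the last step uses $2k-n\le-1$.
\end{proof}

\subsection{Comparing the two biases}\label{subsec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\in\F_3^{G\times G}$ have rank $r$ and satisfy $\wt(H_n-L)\le1/100$.  We
must show that $r>n^2/80$.  Take $k$ to be the largest even integer less than
$n/2$, so that $k\ge n/2-2>0$.  Lemmas~\ref{lem:sparse}, \ref{lem:rank}
and~\ref{lem:walsh}, in that order, give
$$
 \left(\frac{197}{200}\right)^{k^2}
 \le\Phi(H_n-L)
 \le3^r\,\Phi(H_n)
 \le2\cdot3^r\left(\frac{\sqrt3}{2}\right)^{k^2}.
$$
Since $197/200>63/64$ and $\sqrt3/2<7/8$, it follows that
$(9/8)^{k^2}<3^{r+1}$.  As $(9/8)^{10}>3$, we conclude that
$$
 r>\frac{k^2}{10}-1\ge\frac{(n-4)^2}{40}-1>\frac{n^2}{80}.
$$
The last inequality is equivalent to $n(n-16)>48$, which holds for $n\ge19$.
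\end{proof}

\paragraph{Comparison with Alman's proof and other prior work.}
Four ingredients come from~\cite{Alman2026}: the signed probes, the
identity~\eqref{eq:probe} followed by Jensen's inequality, the expansion of
$\omega^{\pm1}$, and the use of low rank only through the $3^r$ possible values
of $Lb$.  Alman probes the columns alone, and shows that $H_nb$ cannot
typically correlate with a member of a short list by comparing \emph{pairs} of
outputs $H_nb$ and $H_nb'$.  His proof uses a correlation inequality for tensor
powers, conditioning on linearly independent indices, a bound on Fourier weight
inside a subspace, a tail bound for intersections of random subspaces, and a
moment estimate balancing the last two~\cite[Lemmas~2--5 and
Proposition~6]{Alman2026}.  With a probe on each side,
inequality~\eqref{eq:shift} below shows that no fixed vector correlates with
$H_nb$ better than the zero vector does, in $k$th moment.  Only the single
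expectation in Lemma~\ref{lem:walsh} then remains to be estimated.

The bias $\Phi$ averages a product over a random $k\times k$ grid, as do the
graph norms and grid norms of~\cite{Hatami2010,KelleyLovettMeka2024}.  The
value $2^{-nt}$ in the proof of Lemma~\ref{lem:walsh} is the standard Fourier
coefficient of a product of two random matrices.  Summing a nonnegative
function of Hamming distance over a subspace, as we do next, also appears in
Alon and Cohen's work on rigidity~\cite{AlonCohen2015}.

\section{Proof of Lemma~\ref{lem:rank}}\label{sec:rank-proof}

\begin{proof}
For each $a$, we have $\E_b\,\omega^{a^\T Ab}\ge0$ by~\eqref{eq:probe}.  So for
every fixed $w\in\F_3^G$, the triangle inequality gives
\begin{equation}\label{eq:shift}
 \left|\E_{a,b}\,\omega^{a^\T(Ab-w)}\right|
 =\left|\E_a\!\left[\omega^{-a^\T w}\,\E_b\,\omega^{a^\T Ab}\right]\right|
 \le\E_a\E_b\,\omega^{a^\T Ab}
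 =\Phi(A).
\end{equation}
Let $W$ be the column space of $L$, which has $3^r$ elements.  For each $b$,
$$
 \E_a\,\omega^{a^\T(Ab-Lb)}\le\sum_{w\in W}\E_a\,\omega^{a^\T(Ab-w)},
$$
because the left side is one term of the sum, and all the terms are nonnegative
by~\eqref{eq:probe}.  Averaging over $b$ and applying~\eqref{eq:shift} to each
$w\in W$ gives $\Phi(A-L)\le3^r\,\Phi(A)$.
\end{proof}

\section*{AI Disclosure}

This proof was found and written by Claude, an AI model, starting from Alman's
paper.

\end{document}
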